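\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\lx}{\mathsf x}
\newcommand{\ly}{\mathsf y}

\begin{document}

\title{A second bridge surface bounds distance sharply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ and $Q$ be bridge surfaces for a knot $K$, with $Q$ not equivalent to $P$. Tomova proved that $d(K,P)\le 2-\chi(Q-K)$. We lower this to $1-\chi(Q-K)$ when $\chi(P-K)\le-4$, and to $|Q\cap K|-3$ for spheres with at least three bridges. For Heegaard splittings we obtain $d(P)\le 2g(Q)-1$. The last two bounds are attained for every pair of bridge numbers at least three and every pair of genera at least two.
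\end{abstract}

\maketitle

\section{Introduction and statement of results}

The distance of a Heegaard surface $P$, defined by Hempel \cite{He}, is limited by the other surfaces in the manifold. It is at most $2g(F)$ for an essential surface $F$, by Hartshorn \cite{Ha}. It is at most $2g(Q)$ for a Heegaard surface $Q$ that is not a possibly stabilized copy of $P$, by Scharlemann and Tomova \cite{ST}.

Bachman and Schleimer \cite{BS} carried the first bound over to bridge surfaces. Tomova \cite{T1} carried over the second, in the form $d(K,P)\le2-\chi(Q-K)$. For two bridge spheres this reads $d(K,P)\le|Q\cap K|$, which Ido \cite{Id} improved to $|Q\cap K|-2$. (Her statement is quoted from memory and is not used below.) We lower all three bounds for a second splitting.

\medskip
{\bf Theorem:} {\em Let $M$ be a closed irreducible orientable $3$-manifold, $K\subset M$ a nontrivial knot, and $P$ a bridge surface with $\chi(P-K)\le-4$. Let $Q$ be a bridge surface for $K$ or a Heegaard surface for its exterior, with $\chi(Q-K)\le-2$ and not equivalent to $P$. Then
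\[d(K,P)\le1-\chi(Q-K).\]
If $P$ and $Q$ are spheres and $|Q\cap K|\ge6$, then
\[d(K,P)\le|Q\cap K|-3.\]
If instead $P$ and $Q$ are Heegaard surfaces for $M$ of genus at least two, and $Q$ is not a possibly stabilized copy of $P$, then $d(P)\le2g(Q)-1$.}
\medskip

The last two bounds are best possible, whatever the complexities of the two surfaces.

\medskip
{\bf Theorem:} {\em For all $m,n\ge3$ some knot in $S^3$ has non-isotopic bridge spheres $P$ and $Q$, with $n$ and $m$ bridges, of distances $2m-3$ and $2n-3$. For all $g,g'\ge2$ some closed $3$-manifold has non-isotopic Heegaard surfaces of genera $g$ and $g'$ and distances $2g'-1$ and $2g-1$.}

\medskip
{\bf Corollary:} {\em For $n\ge3$, an $n$-bridge sphere of distance at least $2n-2$ is the unique minimal bridge sphere of its knot. Distance $2n-3$ does not suffice.}
\medskip

When both Heegaard surfaces have genus two, the bound $3$ follows from the classification completed by Berge and Scharlemann \cite{BeS}, and Berge \cite{Be} showed that it is attained. Johnson \cite{J2} constructed pairs with $d(P)=2g(Q)-2g(P)+2$ and $d(Q)=2$. He asked whether the bound $2g(Q)$ is sharp, and whether a manifold can have two splittings of distance greater than three. The theorems answer both questions.

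Two things remain open here. Tomova's theorem allows $P$ to be a twice punctured torus, and we do not improve that case. We also do not show that $1-\chi(Q-K)$ is attained by bridge surfaces of positive genus.

The proof uses the graphic of Rubinstein and Scharlemann \cite{RS}, a variant of the spanning and splitting alternative of Johnson and Tomova \cite{J1,JT}, and the count of essential saddles found in \cite{BS,L1}. The new ingredient is the area of the part of $P$ on one side of $Q$. If the saddle count is exact, this area can only oscillate in a narrow range as $P$ moves. As $Q$ sweeps across $M$ it must leave that range, and doing so shortens the path in the curve complex. In the examples, large subsurface projections force a path to be geodesic, as in \cite{IJK,J2}. They are arranged in a grid so that they serve both surfaces at once.

\section{Bridge surfaces and their distance}

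Throughout, $M$ is closed, orientable and irreducible, and $K$ is a nontrivial knot or is empty. Surfaces are closed, orientable and transverse to $K$, isotopies keep them transverse, and $S_K=S-K$.

A curve on $S_K$ is \emph{trivial} if it bounds a disk in $S$ missing $K$. It is \emph{inessential} if it bounds a disk in $S$ meeting $K$ at most once. A disk that meets $S$ only in its boundary, an essential curve, is a \emph{compressing disk} if it misses $K$ and a \emph{cut disk} if it meets $K$ once. Both are \emph{c-disks}. The surface is \emph{strongly compressible} if it has disjoint compressing disks on opposite sides.

A \emph{bridge surface} $P$ divides $M$ into handlebodies $A$ and $B$ that meet $K$ in boundary parallel arcs. Let $\A$ and $\B$ be the sets of curves bounding compressing disks in $A$ and in $B$. Then $d(K,P)=d(\A,\B)$, measured in the curve complex of $P_K$. We write $d(P)$ if $K=\emptyset$. The letter $Q$ denotes a bridge surface or a Heegaard surface for the exterior of $K$.

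\begin{defin}
The surface $Q$ is \emph{equivalent} to $P$ if it is isotopic to a surface obtained from $P$ by finitely many of the four operations of \cite[Section 10]{T1} and \cite{ST2}. These are stabilization, perturbation, meridional stabilization (tubing along a bridge), and pushing a small arc of $K$ across a Heegaard surface for the exterior.
\end{defin}

The definition in \cite{T1} names the first three operations, but the proof there undoes all four. Inequivalence must be assumed for Heegaard surfaces of the exterior too, since tubing $P$ along bridges produces one.

We use the following known results.

\begin{thm}\label{thm:ess}
If the exterior of $K$ contains a connected essential surface $F_K$, closed or meridional, then $d(K,P)\le\max\{3,2-\chi(F_K)\}$.
\end{thm}

This is \cite[Theorem 5.7]{T1} and \cite{Ha}, together with Haken's lemma \cite{HS} for unpunctured spheres. Thus if $d(K,P)\ge4$, every sphere with at most two punctures bounds a \emph{trivial ball}, one that meets $K$ in at most one unknotted arc.

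\begin{thm}\label{thm:reduce}
Suppose $Q$ is strongly compressible. Then either $Q$ arises by the four operations from a surface with lexicographically smaller $(-\chi(Q_K),g(Q))$, or there is an essential surface $F_K$, closed or meridional, with $\chi(F_K)\ge\chi(Q_K)+2$. If $Q$ is a sphere, so is $F$.
\end{thm}

For Heegaard surfaces this follows from \cite{CG} and \cite{STh}; a boundary stabilization is the fourth operation followed by the third. For bridge surfaces it is \cite[Lemma 5.1 and Theorem 7.1]{T2}, where the inequality is stated as $\chi(F_K)\ge\chi(Q_K)$. To gain the $2$, include the given pair of compressing disks in the disk systems of the first untelescoping. Every surface in that proof is then obtained from $Q$ by c-compressions, at least one of which is a compression.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item A connected incompressible surface in $A$ or $B$ is a sphere with at most two punctures.
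\item A connected incompressible surface in $(P,P\cap K)\times I$ that separates the ends is isotopic to $P$.
\item If $Q$ is not strongly compressible, no surface obtained from it by a nonempty sequence of compressions has compressing disks on both sides.
\end{enumerate}
\end{lemma}

These are Lemmas 2.9 and 2.10 and Corollary 6.3 of \cite{T1}. The proof of that corollary shows that after any compressions into one side, the other side is incompressible; see also \cite{CG}.

\section{Bounds on distance given by an unlabelled surface}\label{sec:one}

\begin{notation}\label{not}
In Sections \ref{sec:one}--\ref{sec:change} we work in one of three settings:
\begin{itemize}
\item[(G)] $K\ne\emptyset$ and $\chi(P_K)\le-4$;
\item[(S)] as in (G), with $P$ and the surfaces compared to it all spheres;
\item[(H)] $K=\emptyset$ and $g(P)\ge2$.
\end{itemize}
In (G) and (H), \emph{null} means trivial, $\A^*=\A$, and $\|S\|=\max\{0,-\chi(S_K)\}$ for connected $S$. In (S), \emph{null} means inessential, $\A^*$ is the set of curves bounding c-disks in $A$, and $\|S\|=\max\{0,|S\cap K|-4\}$. Define $\B^*$ likewise. Put $N=\|P\|$. Put $k=1$ in (H) and $k=2$ otherwise.

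We fix an integer $\ell\ge2$ and assume that
\[d=d(K,P)\ge\ell+2.\]
\end{notation}

The next observation is in the spirit of \cite{Ja,Id}.

\begin{lemma}\label{lem:near}
An essential curve disjoint from a curve of $\A^*$ is within distance one of $\A$.
\end{lemma}

\begin{proof}
Only a cut disk in setting (S) needs comment. Its boundary has at least three punctures on each side, so each side of the disk contains a whole bridge. By innermost disk and outermost arc surgery, these bridges have bridge disks missing the cut disk. So there is a curve of $\A$ on each side.
\end{proof}

Remove thin neighborhoods of spines of $(A,K)$ and $(B,K)$. What remains is $P\times[0,1]$ with $K$ vertical; write $P_t=P\times\{t\}$. The \emph{level curves} of a surface $S$ are the components of $S\cap P_t$, projected to $P$. Unless we say otherwise, ``essential'' refers to $P$.

Call $S$ \emph{generic} if the following hold. The height $t$ is Morse on $S$. Its critical points and punctures in the product, called \emph{events}, have distinct heights in $(0,1)$. The essential level curves at height $0$ lie in $\A$, and those at height $1$ lie in $\B$.

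The last condition holds when $S$ meets the spines in finitely many points and the neighborhoods are thin. Indeed, with trivalent spines each level curve at an end then lies in an annulus, pair of pants or twice punctured disk bounded by meridians. By compactness the condition can be arranged for a compact family of surfaces at once.

The events divide $[0,1]$ into intervals, which we call \emph{periods}. Level curves from the same or consecutive periods are disjoint up to isotopy. A saddle determines a pair of pants in $S$ and another in $P$, bounded by the same three level curves. A puncture similarly determines two punctured annuli. These level curves are the \emph{cuffs} of the event.

The \emph{size} of an event can be computed on either surface. It is $0$ for a center, and $0$ if some cuff is trivial. Otherwise it is $1$ in (G) and (H), and $\max\{0,e-1\}$ in (S), where $e$ is the number of essential cuffs. By additivity of Euler characteristic, the sizes on a connected $S$ sum to at most $\|S\|$. In (S), use twice the orbifold Euler characteristic, with the punctures as cone points of order two. A \emph{step} is an event of positive size on $P$. Two essential cuffs of any other event are isotopic in $P_K$.

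A period is \emph{good} if each of its level curves that is null on $S$ is null on $P$. Otherwise it is \emph{bad}.

\begin{lemma}\label{lem:good}
Let $S$ be generic.
\begin{enumerate}
\item An event between good periods has size on $P$ at most its size on $S$.
\item Every bad period is of at least one of two kinds. An $A$-period has a level curve in $\A^*$ and no good period below it. A $B$-period has a level curve in $\B^*$ and no good period above it.
\item Good periods exist and are consecutive. The essential level curves of the first one are all disjoint from one curve of $\A^*$, and those of the last one from one curve of $\B^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (S), two null disks with the same boundary have the same number of punctures, by linking number modulo two. Now (1) follows from the definitions.

For (2), let $t$ be a height in a bad period. Among its level curves that are null on $S$ but not on $P$, choose $c$ with an innermost null disk $D\subset S$. The other curves of $D\cap P_t$ are null on $P_t$. Removing them by innermost disk surgery gives a compressing disk, or in (S) a c-disk, for $P_t$ with boundary $c$. It lies on the side to which $D$ leaves $c$. Say this is the lower side, so $c\in\A^*$; we then call the period an $A$-period.

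Suppose some $t'<t$ were in a good period. Take the component of $D-(P_t\cup P_{t'})$ next to $c$, and cap its other boundary curves with null disks in $P_t$ and $P_{t'}$. This gives a singular disk in $P\times[t',t]$ that meets $K$ no more often than $D$. Then $c$ is null on $P$, a contradiction.

If no period were good, a curve of $\A^*$ would be disjoint from a curve of $\B^*$, and $d\le2$ by Lemma \ref{lem:near}. The rest of (3) follows from (2) and the condition at heights $0$ and $1$.
\end{proof}

Suppose now that $S$ divides $M$ into $X$ and $Y$. Give $P$ a hyperbolic metric in which the punctures are cusps in (G) and cone points of angle $\pi$ in (S). Scale area so that the total is $N$.

The essential level curves at height $t$ cut $P$ into pieces. Color each piece $X$ or $Y$ according to its part outside the disks bounded by inessential level curves. Pull the essential curves tight. Annuli collapse, and in (S) so do twice punctured disks. Let $\bar X_t$ be the closure of the union of the remaining pieces colored $X$, and put
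\[h(t)=\operatorname{area}(\bar X_t)\in\{0,1,\dots,N\}.\]
The boundary of $\bar X_t$ consists of essential level curves, and is nonempty when $0<h<N$.

At an event, only its pair of pants, punctured annulus or disk in $P$ changes color. So $\bar X_t$ changes only at steps. There it gains or loses a subsurface that contains the essential cuffs and whose area is the size on $P$. A saddle or puncture has a cuff in each adjacent period, so the definition of size gives
\begin{equation}\label{eq:small}
|\Delta h|\le k-1\quad\text{next to a period with no essential level curve.}
\end{equation}

\begin{defin}
A \emph{gap} is a maximal run of good periods with no step between them. In (G), a \emph{break} is a gap such that no essential curve is a level curve in all of its periods. In (S) and (H), a \emph{break} is a period with no essential level curve.

Breaks consist of good periods, and $h$ is $0$ or $N$ on them. Give $S$ the label $\lx$ if it has a break with $h=0$, and the label $\ly$ if it has one with $h=N$.
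\end{defin}

To \emph{prune} $S$ over a run of periods, choose one height in each. At these heights surger $S$ along all inessential level curves, innermost first, using the disks in $P_t$. This changes neither the essential level curves nor the steps. The new surface crosses the chosen heights only in essential curves. If two of these curves lie in one component of its part between the extreme chosen heights, they are therefore joined by a \emph{chain}. By this we mean a sequence of essential level curves in which neighbors lie in the same or consecutive periods, and are either isotopic or cuffs of one step.

\begin{prop}\label{prop:tight}
Let $S$ be connected, separating, generic and unlabelled, with $\|S\|\le\ell$. Then $\|S\|=\ell$. Exactly $\ell$ steps lie between good periods, and each changes $h$ by one. Moreover $S$ cannot have both a good period with $h<k$ and a good period with $h>k$.
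\end{prop}

\begin{proof}
By Lemma \ref{lem:good}(1), the steps between good periods have total size at most $\|S\|$.

\smallskip
{\bf Case 1:} Setting (G).

Let the gaps be $J_0,\dots,J_L$, so $L\le\|S\|$. Choose an essential curve $c_i$ that is a level curve throughout $J_i$. Consecutive $c_i$ are disjoint. By Lemma \ref{lem:good}(3), $c_0$ is within distance one of $\A$ and $c_L$ is within distance one of $\B$. Thus $d\le L+2$. It follows that $L=\|S\|=\ell$, and that $c_{i-1}$ meets $c_{i+1}$ however these curves are chosen.

If $h$ took values below and above $2$, it would take the values $1,2,3$ or $3,2,1$ on consecutive gaps $J_{i-1},J_i,J_{i+1}$. The three subsurfaces $\bar X_t$ would be nested, and proper because $N\ge4$. Choosing $c_{i\pm1}$ in their boundaries would make these two curves disjoint.

\smallskip
{\bf Case 2:} Settings (S) and (H).

Every period has an essential level curve. Call $d(c,\A)$ the \emph{depth} of $c$. Let $J$ be the run of periods strictly between the last one with a level curve in $\A^*$ and the next one with a level curve in $\B^*$. It is nonempty since $d>2$. The essential curves of its first period have depth at most $1$, and those of its last have depth at least $d-1$. So each of the depths $1,\dots,d-1$ occurs in $J$.

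Prune $S$ over $J$. Let $S_1,\dots,S_q$ be the components containing essential level curves from $J$. By Lemma \ref{lem:good}(2), all heights in $J$ are good for $S$ and for the pruned surface. Hence $S_j$ contains a curve that is essential on $S_j$, and the number $L_j$ of steps on $S_j$ inside $J$ is at most $\|S_j\|$. The number $\|S_j\|+2$ is twice the genus in (H) and the number of punctures minus two in (S). Therefore
\[\sum_j(\|S_j\|+2)\le\|S\|+2.\]

We claim that the depths in $[1,d-1]$ occurring on $S_j$ over $J$ form an interval, in which each consecutive pair is realized by two cuffs of a step on $S_j$. Chains show this for each component of the part of $S_j$ over $J$. If there are several components, then either one reaches both ends of $J$ or all reach the same end, because $S_j$ is connected. In the first case that component realizes every pair. In the second, the nonempty intervals share an endpoint. This proves the claim.

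A step realizes at most one pair, so
\[\ell+1\le d-1\le\sum_j(L_j+1)\le\|S\|+2-q.\]
Thus $q=1$, $L_1=\|S\|=\ell$ and $d=\ell+2$. These $\ell$ steps have size one, and there are no others between good periods. For each $i=1,\dots,\ell$ exactly one of them, $\sigma_i$, has cuffs of depths $i$ and $i+1$.

A chain from the bottom of $J$ to the top has depth at most $i$ until it reaches $\sigma_i$. Every essential curve in a period next to $\sigma_{i+1}$ has depth at least $i+1$. So $\sigma_i$ lies below $\sigma_{i+1}$. If both raised $h$, or both lowered it, the subsurfaces changing color would have disjoint interiors. A cuff of depth $i$ would then be disjoint from a cuff of depth $i+2$. Hence $h$ alternates between two consecutive values on the good periods.
\end{proof}

\section{Surfaces that carry both labels}

The first half of the next proof extends the spanning argument of \cite{JT} to breaks longer than one period.

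\begin{prop}\label{prop:both}
If $Q$ is not strongly compressible and has a generic position with both labels, then $Q$ is equivalent to $P$.
\end{prop}

\begin{proof}
{\bf Claim:} A sequence of c-compressions turns $Q$ into a surface with a component isotopic to $P$.

Prune $Q$ over a break of each kind. Let $a\le a'$ be the extreme heights chosen in the lower break and $b\le b'$ those in the upper. No component of the pruned surface meets both $P_a$ and $P_{a'}$, since a chain would exhibit one essential curve in every period of the break. The same holds for $P_b$ and $P_{b'}$. So the union $T$ of the components meeting $P\times[a',b]$ lies in $P\times(a,b')$.

Color the complement of $T$ in $P\times[a,b']$ alternately, extending the coloring over $[a',b]$. There are no steps in $[a,a']$ or $[b,b']$. So the area colored $X$ is $0$ at one of the heights $a,b'$ and $N$ at the other. Thus $P_a$ and $P_{b'}$ have different colors, and some component of $T$ separates them.

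Compress this component in the product as long as possible, always following a component that separates the ends. Before each compression, surger the other components along their intersections with the disk. By Lemma \ref{lem:facts}(2) we arrive at a copy of $P$.

Some of these surgeries may be along curves that are inessential on the surface at that stage. The surgery disk then forms, with a disk in the surface, the boundary of a trivial ball. Components inside this ball can be shrunk away from all later disks. The surgery can be replaced by an isotopy across the ball, or omitted if its own component has been shrunk. Nothing is lost, because $P$ does not lie in a trivial ball. If it did, $M$ would be $S^3$ and $K$ would be trivial or empty, contrary to our assumptions on $K$ and $d$. This proves the claim.

\smallskip
Compress the other components further in the complement of $P$. By Lemma \ref{lem:facts}(1) they become spheres with at most two punctures. The final surface has compressing disks on both sides, namely disks for $P$ moved off these spheres.

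A cut-compression is undone by a tube along $K$, which can be made thin enough to miss any later compressing disks. Restore all these tubes. The result is obtained from $Q$ by the ordinary compressions in our sequence, and it still compresses to both sides. By Lemma \ref{lem:facts}(3) there were no ordinary compressions.

Hence $\chi(Q_K)\le\chi(P_K)<0$. Cut-compressions of such a surface never produce a sphere with at most two punctures, so the final surface is $P$ alone. Thus $Q$ is obtained from $P$ by successively tubing along bridges.
\end{proof}

\section{How the area changes during a sweep-out}\label{sec:change}

\begin{prop}\label{prop:sweep}
If $\|Q\|\le\ell$, then $Q$ has a generic position with both labels.
\end{prop}

\begin{proof}
Let $Q_s$, $0\le s\le1$, be a sweep-out by parallel copies of $Q$, with sides $X_s$ increasing and $Y_s$ decreasing. Take $X_0$ and $Y_1$ to be thin neighborhoods of spines. Each of $Q_0$ and $Q_1$ then meets some $P_t$ only in small circles, so $Q_0$ has label $\lx$ and $Q_1$ has label $\ly$.

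Put the two sweep-outs in general position, as in \cite{RS} and \cite[Section 10]{T1}. The events trace out the graphic in the $(s,t)$-square. Level curves, the value of $h$, and the properties of being good, an $A$-period or a $B$-period depend only on the region of the graphic. All but finitely many $Q_s$ are generic. At an exceptional $s$, the line $\{s\}\times[0,1]$ passes through one crossing, cusp, vertical tangency or endpoint of the graphic.

Choose one surface from each interval of generic values. Two consecutive chosen surfaces have the same sequence of periods, except that each may have one short period near the exceptional point which the other lacks. Call this period \emph{transient}, and call the adjacent periods its \emph{neighbors}. If both surfaces have a transient period, the neighbors are the same. Any two regions at an exceptional point are separated by at most two edges.

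We will use the following twice.
\begin{itemize}
\item[($*$)] If one of two consecutive surfaces is unlabelled and the other has a good transient period, then that period has a good neighbor.
\end{itemize}
For otherwise its lower neighbor, if any, is an $A$-period and its upper neighbor, if any, is a $B$-period. The unlabelled surface then has at most one good period, contrary to Proposition \ref{prop:tight}.

Suppose that no generic $Q_s$ has both labels. Assume for now that $N\ge2k$. This omits only six punctures in setting (S). Let $S$ be the last chosen surface with label $\lx$, and let $S'$ be the next one.

\smallskip
{\bf Claim 1:} $S'$ is unlabelled.

Otherwise it has label $\ly$. Neither label survives the passage between $S$ and $S'$, so each of the two breaks includes a region at the exceptional point. In (G) this is impossible, since two edges change $h$ by at most $2<N$. In (S) and (H) the breaks must be the two transient periods. By \eqref{eq:small}, a neighbor then has $N-k+1\le h\le k-1$, which is also impossible.

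\smallskip
{\bf Claim 2:} Every good period of $S'$ has $h\le k$.

By Proposition \ref{prop:tight} it is enough to find a good period with $h<k$. If some period of the break of $S$ persists to $S'$, use that one. Otherwise the break is the transient period alone, so that period has no essential level curve. Use the good neighbor given by ($*$), and apply \eqref{eq:small}.

\smallskip
The surface $Q_1$ has a good period with $h=N>k$. Let $T'$ be the first chosen surface after $S'$ that has a good period with $h>k$, and let $T$ be its predecessor. Then $T$ is unlabelled. The only good period of $T'$ with $h>k$ is its transient period.

\smallskip
{\bf Claim 3:} $T'$ is unlabelled.

It could only have label $\ly$, with the transient period as the whole break. By \eqref{eq:small} the neighbors would have $h\ge N-k+1>k$. They would then be bad, contrary to ($*$).

\smallskip
Apply Proposition \ref{prop:tight} to $T'$. All its good periods other than the transient one have $h=k$. Hence $\ell=2$, both neighbors are good, and the transient period has $h=k+1$. The surface $T$ also has two steps between good periods, so it has a transient period with $h=k-1$.

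Let $U$ and $U'$ be the subsurfaces $\bar X_t$ of the lower and upper neighbors. These periods lie in the first and last gaps. So some $a\in\A^*$ is disjoint from $\partial U$, and every curve of $\partial U'\ne\emptyset$ is within distance one of $\B$.

The transient period of $T$ has an essential level curve $v$ lying in $U$. That of $T'$ has an essential level curve $w$ lying in the closure of $P-U$. For $k=2$ take boundary curves of the subsurfaces of areas $1$ and $3$. For $k=1$ take cuffs of the steps leading from the lower neighbor; in (H) all cuffs of a step are essential. Both $v$ and $w$ are disjoint from $\partial U'$.

The curve $a$ lies on one side of $\partial U$, so it is disjoint from $v$ or from $w$. By Lemma \ref{lem:near}, $d\le3$. This contradiction proves the proposition when $N\ge2k$.

\smallskip
It remains to treat setting (S) with six punctures. Claim 1 still holds. Indeed, with area measured as in (G), the two transient periods would have areas $0$ and $4$, yet be two edges apart. So there is an interval of unlabelled surfaces $Q_s$.

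Pass to the double branched cover, where $\tilde P$ has genus two and $\|\tilde Q\|\le\ell$ in setting (H). Every simple closed geodesic on $\tilde P$ is invariant under the covering involution, so paths in its curve complex project to paths. Meridians project to curves of $\A^*$ or $\B^*$, by the equivariant Dehn lemma \cite{MY}. Lemma \ref{lem:near} gives $d\le\max\{2,d(\tilde P)\}$, so $d(\tilde P)\ge\ell+2$.

Lift both sweep-outs and perturb them slightly into general position. Some perturbed surface lies between the lifts of two unlabelled $Q_s$. At every regular height it has an essential curve on each side. Therefore no later surface has label $\lx$ and no earlier one has label $\ly$. So no surface of this sweep-out has both labels, which we have just shown to be impossible in setting (H).
\end{proof}

\section{Knots with two bridge spheres of high distance}

This section is independent of Sections \ref{sec:one}--\ref{sec:change}. A tilde denotes the double branched cover.

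\begin{thm}\label{thm:examples}
For all $m,n\ge3$ there is a knot $K\subset S^3$ with an $n$-bridge sphere $P$ and an $m$-bridge sphere $Q$ such that
\[d(K,P)=d(\tilde P)=2m-3,\qquad d(K,Q)=d(\tilde Q)=2n-3,\]
and the Heegaard splittings $\tilde P$ and $\tilde Q$ are not homeomorphic.
\end{thm}

A curve \emph{cuts} a non-annular essential subsurface $W$ if it cannot be isotoped off $W$; otherwise it \emph{misses} $W$. For curves $u,v$ cutting $W$, let $d_W(u,v)$ be the diameter of their projections to the curve complex of $W$ \cite{MM2}. It is bounded in terms of the intersection number of $u$ and $v$. We need two further facts.
\begin{itemize}
\item (Behrstock \cite{Beh}.) There is a constant $C_0$, depending only on the surface, with this property. If $\partial W$ cuts $W'$, $\partial W'$ cuts $W$, and $v$ cuts both, then $\min\{d_W(v,\partial W'),d_{W'}(v,\partial W)\}\le C_0$.
\item (Li \cite{L2}; also Masur and Schleimer \cite{MS}.) Let $W$ lie in the boundary of a handlebody, and suppose each component of $\partial W$ meets every meridian. Then either the handlebody is an $I$-bundle with $W$ a horizontal boundary component, or the projections of all meridians to $W$ have diameter at most $12$.
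\end{itemize}

\subsection*{The construction}
Let $\Delta$ be a round disk containing the unit square in its interior. View $S^3$ as $\Delta\times S^1$ with the circles over $\partial\Delta$ collapsed, and let $\theta$ be the circle coordinate. The preimage of a chord is a sphere.

Put $\epsilon_i=0$ for even $i$ and $\epsilon_i=1$ for odd $i$. Consider two zigzag paths from $(0,0)$ to $(1,1)$:
\[V\ \text{with vertices}\ \Bigl(\frac i{2n-1},\epsilon_i\Bigr),\qquad H\ \text{with vertices}\ \Bigl(\epsilon_j,\frac j{2m-1}\Bigr).\]
Lift $V$ to $\theta=0$ and $H$ to $\theta=\pi$. Join the lifts over the two corners to form a knot. The $i$th edge of $V$ meets the $j$th edge of $H$ in one point of the square, the crossing $(i,j)$.

Call $(i,j)$ a \emph{box} if $2\le i\le2n-2$, $2\le j\le2m-2$ and $i\equiv j\pmod2$. At a box the two edges have slopes of the same sign. Bend them to run side by side along a short diagonal segment next to the crossing. Over a thin rectangle about this segment, they form two strands in a product of an annulus with an interval. Insert there a high power of a fixed pure braid that is pseudo-Anosov on the twice punctured annulus. The exponents of different boxes are chosen independently. If the rectangles are thin enough, the strands remain monotone in both coordinates of the square. The result is $K$.

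The vertical coordinate has $n$ minima on $K$, at height $0$, and $n$ maxima, at height $1$. So a horizontal chord gives an $n$-bridge sphere $P$. Likewise a vertical chord gives an $m$-bridge sphere $Q$. Apart from the choice of braids, the construction is symmetric under a half turn of the square, and transposition exchanges the roles of $P$ and $Q$. It suffices to compute the distances for $P$.

Identify the horizontal spheres by following $K$. For $1\le j\le2m-2$, let $c_i^j$ be a circle fiber at height $j/(2m-1)$ with $i$ punctures on its left. The $j$th edge of $H$ runs rightward for odd $j$ and leftward for even $j$.

For $2\le i\le2n-2$ and $2\le j\le2m-2$, the crossing $(i,j)$ replaces its \emph{past curve} $c_i^{j-1}$ by its \emph{future curve} $c_i^j$. Both lie in a twice punctured annulus $Z_{ij}$, where
\[\partial Z_{ij}=c_{i-1}^j\cup c_{i+1}^{j-1}\quad(j\text{ odd}),\qquad \partial Z_{ij}=c_{i-1}^{j-1}\cup c_{i+1}^j\quad(j\text{ even}).\]
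When $i=2$ or $2n-2$ we regard $Z_{ij}$ as a disk with three punctures, so $\tilde Z_{ij}$ is a one-holed torus.

At an ordinary crossing the past and future curves meet twice. At a box, their distance in $Z_{ij}$ and the distance of their lifts in $\tilde Z_{ij}$ tend to infinity with the exponent \cite{MM1}. Below, \emph{bounded} means bounded independently of the exponents, and all exponents are large in terms of $m$ and $n$.

\begin{lemma}\label{lem:end}
Every meridian of $\tilde A$ cuts $\tilde Z_{22}$, and projects a bounded distance from the lift of $c_2^1$.
\end{lemma}

\begin{proof}
For odd $i\le2n-3$, the curve $c_i^1$ bounds a disk $E_i\subset A$ lying over the vertical line with abscissa $i/(2n-1)$. It meets $K$ in one point $e_i$, on the first edge of $H$. For even $i$, let $A_i$ be the part of $\tilde A$ to the right of $\tilde E_{i-1}$. We may identify $A_2$ with $\tilde A$.

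The ball between $E_{i-1}$ and $E_{i+1}$, or to the right of $E_{i-1}$ if $i=2n-2$, contains one bridge from $V$ and one segment from $H$. It lifts to a solid torus. The bridge disk in $\theta=0$ lifts to a meridian $\mu_i$, which meets a lift $b_i$ of $c_i^1$ once. Thus
\[\pi_1(A_i)=\pi_1(A_{i+2})*\langle b_i\rangle.\]

Let $T_i\subset\partial A_i$ be the one-holed torus covering $Z_{i2}\cup E_{i-1}$. Let $\gamma_i\subset T_i$ be a lift of $c_i^2$. The curves $b_i$ and $\gamma_i$ are far apart in the Farey graph of $T_i$. In the solid torus $A_{2n-2}$, therefore, $\gamma_{2n-2}$ represents $b_{2n-2}^{\,p}$ with $|p|\ge2$.

We show by downward induction that $\gamma_i$ meets every meridian of $A_i$. Assume this for $\gamma=\gamma_{i+2}$. Consider a height just after the box $(i+2,2)$, before the second edge of $H$ reaches $E_{i+1}$. Let $z$ be the puncture on that edge. The disk covered by $T_i$ is a neighborhood of two arcs with common endpoint $e_{i-1}$. One lifts to $b_i$. The other runs in $\theta=\pi$ from $z$ leftward to $E_{i-1}$, and then down to $e_{i-1}$.

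Slide this second arc across the rectangle in $\theta=\pi$ between $E_{i-1}$ and $E_{i+1}$, moving its endpoint along $K$ to $e_{i+1}$. It becomes the arc that lifts to $\gamma$. Hence the image of $\pi_1(T_i)$ in $\pi_1(A_i)$ is $\langle\gamma,b_i\rangle$, and $\partial T_i$ represents $[\gamma,b_i]$.

We now use Whitehead graphs \cite{St}. Choose a basis of $\pi_1(A_{i+2})$ in which $\gamma$ is shortest. Since $\gamma$ meets every meridian, its graph is connected and has no cut vertex. The graph of $[\gamma,b_i]$ is obtained by replacing one edge with two paths, through $b_i$ and through $b_i^{-1}$, and doubling the other edges. It too is connected with no cut vertex. So $\partial T_i$ meets every meridian of $A_i$.

Since $\gamma$ does not generate $\pi_1(A_{i+2})$, the subgroup $\langle\gamma,b_i\rangle$ has infinite index. This excludes the $I$-bundle in Li's theorem. All meridians of $A_i$ therefore project to $T_i$ near $\mu_i$, and hence near $b_i$. None of them can be disjoint from $\gamma_i$, which completes the induction. The projection estimate for $i=2$ is the lemma.
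\end{proof}

\begin{lemma}\label{lem:dist}
$d(K,P)=d(\tilde P)=2m-3$.
\end{lemma}

\begin{proof}
The curves $c^2_{2n-2},c_2^3,c^4_{2n-2},\dots,c_2^{2m-3}$ form a path with $2m-4$ vertices. The first lies to the right of $c_3^1$, and there is a curve of $\A$ to the left of $c_3^1$. By symmetry the last is disjoint from a curve of $\B$. Paths and disks lift, so $d(\tilde P)\le d(K,P)\le2m-3$.

For the lower bound, list the boxes from $(2,2)$ to $(2n-2,2m-2)$ in order of height. Call their subsurfaces $Z_1,\dots,Z_r$, and put $W_\nu=\tilde Z_\nu$. A box is \emph{outer} if $i=2$ or $i=2n-2$. The list has $2m-4$ outer boxes.

Between consecutive boxes there is exactly one ordinary crossing with $2\le i\le2n-2$. The formulas for $\partial Z_{ij}$ give two properties.
\begin{enumerate}
\item A component of $\partial Z_{\nu+1}$ cuts $Z_\nu$ and meets the future curve of $Z_\nu$ at most twice. A component of $\partial Z_\nu$ cuts $Z_{\nu+1}$ and meets the past curve of $Z_{\nu+1}$ at most twice.
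\item The subsurfaces from one outer box to the next, inclusive, fill $P_K$. Hence their preimages fill $\tilde P$.
\end{enumerate}
To see (2), use that the past and future curves of an ordinary crossing fill its subsurface. For even $j$, induction shows that $Z_{2n-2,j},Z_{2n-4,j},\dots,Z_{ij}$ fill the disk to the right of $c_{i-1}^{j-1}$. For odd $j$, it shows that $Z_{2,j-1},Z_{3j},Z_{5j},\dots,Z_{ij}$ fill the disk to the left of $c_{i+1}^{j-1}$, and $Z_{2n-2,j+1}$ supplies the rest.

Fix a sufficiently large bound $C$. Say that a curve $v\subset\tilde P$ is \emph{before} $W_\nu$ if it cuts $W_\nu$ and projects within $C$ of the lifted past curve. Define \emph{after} using the future curve.

If $v$ misses $W_\nu$ and cuts $W_{\nu+1}$, then it is before $W_{\nu+1}$, by (1). If $v$ is before $W_\nu$, then $d_{W_\nu}(v,\partial W_{\nu+1})$ is large, by (1). So $v$ cuts $W_{\nu+1}$, and Behrstock's inequality shows that $v$ is before $W_{\nu+1}$. It follows that a curve missing two of the $W_\nu$ misses all those between them. By (2), no curve misses the subsurfaces of two outer boxes.

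By Lemma \ref{lem:end}, every meridian of $\tilde A$ is before $W_1$, and hence before every $W_\nu$. Symmetrically, every meridian of $\tilde B$ is after every $W_\nu$. Take a shortest path between the two sets of meridians. Its length is at most $2m-3$, so if all its vertices cut $W_\nu$, its ends would project a bounded distance apart. Thus each $W_\nu$ is missed by an interior vertex. The outer boxes require $2m-4$ different interior vertices, so the length is at least $2m-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
It remains to distinguish $\tilde P$ from $\tilde Q$ when $m=n$. Call a one-holed torus $T$ in a Heegaard surface a \emph{hole} if all meridians of both sides cut it. Its \emph{width} is the least $d_T(a,b)$ over meridians $a,b$ of opposite sides. By the last proof, each outer box in the list gives a hole whose width tends to infinity with its exponent.

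Conversely, let the exponent of any one box vary while the others stay fixed, and let $W$ be its lifted subsurface. We claim that holes not isotopic into $W$ have uniformly bounded width. Take a finite family of curves, invariant under the covering involution, that contains $\partial W$ and fills the complement of $W$. Fix a meridian on each side. Their intersection numbers with the family do not depend on the exponent. Any hole not isotopic into $W$ is cut by a curve of the family, and the claim follows.

For $n\ge4$, let the exponent of $(2,4)$ grow. Then $\tilde P$ has a hole of arbitrarily large width. In $\tilde Q$ this box plays the role of $(4,2)$. Its subsurface has a meridian, the lift of $c_3^1$, in its boundary, and so contains no hole. The splittings are therefore not homeomorphic.

For $n=3$, the integer $|p|$ in the proof of Lemma \ref{lem:end} is the index of the image of $H_1(\tilde Z_{22})$ in $H_1(\tilde A)$. It is determined by the box $(4,2)$ and tends to infinity with its exponent. The corresponding integer for $\tilde Q$ is determined by $(2,4)$. Fix these two exponents so that the integers differ, and let the exponent of $(2,2)$ grow.

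By the claim, a homeomorphism of splittings must then match the two holes coming from $(2,2)$. The boundary of $\tilde Z_{22}$ meets the meridian $\mu_2$ of $\tilde A$ twice. It is also the lifted past curve of $(3,3)$, so it meets every meridian of $\tilde B$ many times. The homeomorphism must therefore carry $\tilde A$ to the corresponding handlebody of $\tilde Q$. The two indices would then agree, a contradiction.
\end{proof}

\section{Main result}

\begin{prop}\label{prop:main}
In any of the settings of Notation \ref{not}, suppose $\ell\ge2$, $\|Q\|\le\ell$ and $d(K,P)\ge\ell+2$. Then $Q$ is equivalent to $P$.
\end{prop}

\begin{proof}
Take a counterexample with $(-\chi(Q_K),g(Q))$ least. By Propositions \ref{prop:sweep} and \ref{prop:both}, $Q$ is strongly compressible. By minimality it does not arise from a simpler surface. So Theorem \ref{thm:reduce} gives an essential surface $F_K$ with $\chi(F_K)\ge\chi(Q_K)+2$. In (G) and (H), Theorem \ref{thm:ess} gives $d(K,P)\le\max\{3,\ell\}$, a contradiction.

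In (S), $F$ is a sphere with at least four punctures and $\|F\|<\ell$. Make it generic. By Proposition \ref{prop:tight} it has a break. Since $F$ is incompressible, pruning over the break involves only cut-compressions and surgeries along curves inessential on the surface. It therefore leaves an incompressible sphere with at least four punctures that misses some $P_t$. This contradicts Lemma \ref{lem:facts}(1).
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be closed, orientable and irreducible, and let $K\subset M$ be a nontrivial knot or empty. Let $P$ be a bridge surface. Let $Q$ be a bridge surface or a Heegaard surface for the exterior of $K$, with $\chi(Q_K)\le-2$ and not equivalent to $P$.
\begin{enumerate}
\item If $\chi(P_K)\le-4$, then $d(K,P)\le1-\chi(Q_K)$.
\item If $P$ and $Q$ are spheres with at least six punctures, then $d(K,P)\le|Q\cap K|-3$.
\item If $K=\emptyset$ and $g(P)\ge2$, then $d(P)\le2g(Q)-1$.
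\end{enumerate}
Equality occurs in (2) for every pair of bridge numbers at least three, and in (3) for every pair of genera at least two.
\end{thm}

\begin{proof}
The inequalities are Proposition \ref{prop:main} with $\ell=\|Q\|$. The surfaces of Theorem \ref{thm:examples} have distance at least three, so they are neither stabilized nor perturbed, and the covers are irreducible. They are not isotopic, so neither is equivalent to the other. The covers have Heegaard surfaces of genera $n-1$ and $m-1$, and equality holds in both (2) and (3).
\end{proof}

\begin{cor}
If $n\ge3$ and an $n$-bridge sphere for a knot has distance at least $2n-2$, then up to isotopy it is the only bridge sphere with at most $n$ bridges. If $g\ge2$ and a genus $g$ Heegaard surface of a closed orientable $3$-manifold has distance at least $2g$, then up to isotopy it is the only one of genus at most $g$. Neither threshold can be lowered, for any $n$ or $g$.
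\end{cor}

\begin{proof}
Apply Proposition \ref{prop:main} with $\ell=2n-4$ in setting (S), and with $\ell=2g-2$ in setting (H). For the last statement take $m=n$ in Theorem \ref{thm:examples}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D. Bachman and S. Schleimer, \emph{Distance and bridge position}, Pacific J. Math. 219 (2005), 221--235.

\bibitem{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006), 1523--1578.

\bibitem{Be} J. Berge, \emph{A closed orientable 3-manifold with distinct distance three genus two Heegaard splittings}, preprint, 2009.

\bibitem{BeS} J. Berge and M. Scharlemann, \emph{Multiple genus 2 Heegaard splittings: a missed case}, arXiv:0910.3921.

\bibitem{CG} A. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987), 275--283.

\bibitem{Ha} K. Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. 204 (2002), 61--75.

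\bibitem{HS} C. Hayashi and K. Shimokawa, \emph{Thin position of a pair (3-manifold, 1-submanifold)}, Pacific J. Math. 197 (2001), 301--324.

\bibitem{He} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology 40 (2001), 631--657.

\bibitem{Id} A. Ido, \emph{On the distance of bridge spheres for knots} (title quoted from memory).

\bibitem{IJK} A. Ido, Y. Jang and T. Kobayashi, \emph{Heegaard splittings of distance exactly $n$}, arXiv:1210.7627.

\bibitem{Ja} Y. Jang, \emph{Distance of bridge surfaces for links with essential meridional spheres}, Pacific J. Math. 267 (2014), 121--130.

\bibitem{J1} J. Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. 3 (2010), 668--690.

\bibitem{J2} J. Johnson, \emph{Non-uniqueness of high distance Heegaard splittings}, arXiv:1308.4599.

\bibitem{JT} J. Johnson and M. Tomova, \emph{Flipping bridge surfaces and bounds on the stable bridge number}, Algebr. Geom. Topol. 11 (2011), 1987--2005.

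\bibitem{L1} T. Li, \emph{Saddle tangencies and the distance of Heegaard splittings}, Algebr. Geom. Topol. 7 (2007), 1119--1134.

\bibitem{L2} T. Li, \emph{Images of the disk complex}, Geom. Dedicata 158 (2012), 121--136.

\bibitem{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013), 1--62.

\bibitem{MY} W. Meeks and S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. 56 (1981), 225--239.

\bibitem{RS} H. Rubinstein and M. Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology 35 (1996), 1005--1026.

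\bibitem{STh} M. Scharlemann and A. Thompson, \emph{Heegaard splittings of (surface)$\times I$ are standard}, Math. Ann. 295 (1993), 549--564.

\bibitem{ST} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. 10 (2006), 593--617.

\bibitem{ST2} M. Scharlemann and M. Tomova, \emph{Uniqueness of bridge surfaces for 2-bridge knots}, Math. Proc. Cambridge Philos. Soc. 144 (2008), 639--650.

\bibitem{St} J. Stallings, \emph{Whitehead graphs on handlebodies}, in Geometric Group Theory Down Under, de Gruyter, 1999, 317--330.

\bibitem{T1} M. Tomova, \emph{Multiple bridge surfaces restrict knot distance}, Algebr. Geom. Topol. 7 (2007), 957--1006.

\bibitem{T2} M. Tomova, \emph{Thin position for knots in a 3-manifold}, J. London Math. Soc. 80 (2009), 85--98; numbering as in arXiv:math/0609674.

\end{thebibliography}

\end{document}
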